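\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\Mesh}{\mathcal{C}}
\newcommand{\Hdel}{\mathcal{H}_\Delta}
\newcommand{\Hdelc}{\overline{\mathcal{H}_\Delta}}
\newcommand{\Mtropc}{\overline{\mathcal{M}^{\mathrm{trop}}_{g,n}}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inti}{int}
\DeclareMathOperator{\area}{area}

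\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The smooth compactification of the moduli of Harnack curves]{Critical Values and the Smooth Compactification of the Moduli Space of Harnack Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Olarte computed the moduli space of Harnack curves with Newton polygon $\Delta$, compactified it by Harnack meshes, and asked whether his charts extend to make the compactification a manifold with generalized corners. We show that they do. We first prove that a Harnack polynomial is determined up to signs by one critical value for each lattice point, and that these values can be prescribed freely, for all Newton polygons inside $\Delta$ at once. A modification of the critical values gives an explicit diffeomorphism from the compactification onto the nonnegative part of the toric variety of the secondary polytope. For this the topology must remember which segment is dual to each edge of the spine. We show that the original topology, which does not, fails to be Hausdorff for plane curves of degree at least $24$.
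\end{abstract}
\maketitle

\section{Introduction}

A real curve in a toric surface is a Harnack curve if it has as many ovals as its Newton polygon allows and meets the toric boundary in the cyclic pattern singled out by Mikhalkin \cite{Mik}. These are the curves whose amoebas have the largest area \cite{MR}, and they occur as the spectral curves of dimer models \cite{KOS}.

Kenyon and Okounkov \cite{KO} found that the areas of the holes of the amoeba and the distances between its tentacles are global coordinates for Harnack curves in the projective plane. After work of Cr\'etois and Lang \cite{CL}, Olarte \cite{Ola} treated every lattice polygon $\Delta$. If $\Delta$ has $m$ edges, $n$ boundary lattice points and $g$ interior ones, he proved that the moduli space $\Hdel$ is diffeomorphic to $\RR^{m-3}\times\RR_{\ge0}^{n+g-m}$. He also built a compactification $\Hdelc$ by \emph{Harnack meshes}. Its cells $\Hdel(\SSS)$ are indexed by the regular subdivisions $\SSS$ of $A=\Delta\cap\ZZ^2$, as are the faces of the secondary polytope $\Sec(A)$. The areas do not extend continuously to $\Hdelc$, and his smooth charts cover only $\Hdel$ and the cells of \emph{full} subdivisions, those that use all of $A$. He asked whether they can be completed in a natural way to an atlas with generalized corners in the sense of Joyce \cite{Joy}; see \cite[Question 6.6]{Ola}.

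We begin by finding coordinates that remain valid when the Newton polygon degenerates. Let $E_v(f)$ be the component of order $v$ of the complement of the amoeba of $f$, and put
\begin{equation}\label{eq:mu}
\mu_v(f)=\sup_{x\in E_v(f)}\ \min_{\Log z=x}\left|\frac{f(z)}{z^v}\right|,
\end{equation}
with $\mu_v(f)=0$ if there is no such component. If $f$ is Harnack and $v$ is interior to its Newton polygon, we will see that $\mu_v(f)$ is the modulus of the critical value of $f/z^v$ inside the oval of order $v$. On an edge it is the modulus of a critical value of the truncation of $f/z^v$, and at a vertex it is the modulus of the coefficient.

Let $\PP$ be the space of Harnack polynomials, singular or not, whose Newton polygon is two-dimensional and contained in $\Delta$. Let $\OO$ be the set of vectors in $\RR^A_{\ge0}$ whose support is not contained in a line. Let $\Sigma$ be the group of the eight sign changes $f\mapsto\pm f(\pm z_1,\pm z_2)$.

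\begin{maintheorem}\label{thm1}
The map $(\mu_v)_{v\in A}\colon\PP/\Sigma\to\OO$ is a homeomorphism. It commutes with positive rescalings of $f$ and of the variables.
\end{maintheorem}

The part of $\PP$ with Newton polygon exactly $\Delta$ gives back the homeomorphism type of $\Hdel$. The theorem says in addition how the spaces for different polygons fit together.

Olarte's topology on $\Hdelc$ is induced by the map $\Upsilon\colon\Hdelc\to\Mtropc$ that sends a mesh to its expanded spine, viewed as an abstract tropical curve. We use the \emph{marked topology}, in which each edge of the spine remembers its dual segment in $\Delta$ (Definition~\ref{def:marked}). It is equal to Olarte's topology whenever the latter is Hausdorff. Let $X$ be the nonnegative part of the toric variety of $\Sec(A)$, which the moment map identifies with $\Sec(A)$. Our main result answers Olarte's question.

\begin{maintheorem}\label{thm2}
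For every lattice polygon $\Delta$, the space $\Hdelc$ with the marked topology is a compact manifold with generalized corners whose strata are the cells $\Hdel(\SSS)$. Its atlas contains the chart on $\Hdel$ given by tentacle positions and areas, and the charts around full meshes given by the edge lengths of the spine. The explicit functions $b_v$ of Definition~\ref{def:b} give a diffeomorphism $\Hdelc\to X$.
\end{maintheorem}

The functions $b_v$ involve no cut-offs and are invariant under lattice automorphisms. The local models are the ones that Olarte expected in \cite[Section 6.2]{Ola}. As he observed, such an atlas implies his Conjectures 6.1 and 6.2, which say that $\Hdelc$ is a CW-complex and describe it locally. They therefore hold in the marked topology. The marking cannot be dropped:

\begin{maintheorem}\label{thm3}
If $\Delta$ contains the triangle with vertices $(0,0)$, $(24,0)$, $(0,24)$, then two distinct $0$-cells of $\Hdelc$ have the same image in $\Mtropc$. The topology induced by $\Upsilon$ is then not Hausdorff, and in particular is not that of a CW-complex.
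\end{maintheorem}

The paper is organized as follows. Section~\ref{sec:prelim} collects background. Section~\ref{sec:log} proves the two facts on which the rest depends: a comparison principle for Ronkin functions, and a formula showing that the nonconstant Laurent coefficients of $-\log(f/z^v)$ on $E_v(f)$ are nonnegative and monotone in the Ronkin function. Section~\ref{sec:gauge} proves Theorem~\ref{thm1}. Sections~\ref{sec:compact} and~\ref{sec:smooth} prove Theorem~\ref{thm2}, and Section~\ref{sec:marking} proves Theorem~\ref{thm3}. Section~\ref{sec:questions} lists what we leave open.

Several ideas have precedents. Theorem~\ref{thm1} is a two-variable analogue of Davis's theorem that the extreme values of a polynomial in one variable can be prescribed \cite{Dav}. For polygons with one interior lattice point, Nisse has characterized Harnack polynomials by an inequality on a critical value \cite[Theorem 27.10]{Nis}. Our comparison principle is a global form of the maximum principle used in \cite[Section 4.3]{KO}. The behaviour of the roots in Steps 1 and 2 of Theorem~\ref{thm:log} is familiar from dimer theory \cite{KOS}; see also \cite[Theorem 15.7]{Nis}. The role of $X$ as a space of toric degenerations is explained in \cite{KSZ,PS}.

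\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We identify $\RR^A$ with the space of real Laurent polynomials $f=\sum_{v\in A}a_vz^v$, and we fix a norm on it. The Newton polygon of $f$ is $\Delta(f)$, and $f|_\Gamma$ is the sum of the terms with exponent in $\Gamma$. The group $\Aff$ of affine functions on $\RR^2$ acts by
\[
\lambda\cdot f=\sum_v e^{\lambda(v)}a_vz^v ,
\]
and in the same way on $\OO$. These are the rescalings in Theorem~\ref{thm1}. We write $\Log z=(\log|z_1|,\log|z_2|)$, and $\Av_x$ for the mean value over the torus $\Log^{-1}(x)$. Statements in \cite{Ola} are numbered as in the arXiv version.

\subsection{Amoebas and the Ronkin function}
The amoeba $\AAA(f)$ is the image under $\Log$ of the zero set of $f$ in $(\CC^*)^2$. The \emph{Ronkin function} and the \emph{Ronkin intercepts} are
\[
R_f(x)=\Av_x\log|f|,\qquad c_v(f)=\inf_{x}\bigl(R_f(x)-\langle v,x\rangle\bigr)\in[-\infty,\infty).
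\]
Put $F_v(x)=c_v+\langle v,x\rangle$. The \emph{hole} $E_v(f)$ is the interior of the convex set $\{R_f=F_v\}$, and $B(f)$ is the set of $v$ with $E_v(f)\neq\emptyset$. We use the following standard facts for $f\ne0$; see \cite[Chapter 6]{GKZ} and \cite{FPT,PR}.
\begin{enumerate}[(a)]
\item $R_f$ is convex and Lipschitz. It is continuous in $(f,x)$ \cite{Boy}, and $\|f\|\le Ke^{R_f(0)}$ with $K$ depending only on $\Delta$ \cite{Mah}.
\item The function $v\mapsto c_v$ is concave, and is finite exactly on $\Delta(f)$.
\item The nonempty holes are the components of $\RR^2\setminus\AAA(f)$. The order $v$ of a hole is the lattice point of $\Delta(f)$ given by the winding numbers of $f$ on a torus over it. So a compact subset of $E_v(f)$ stays in $E_v$ when $f$ is perturbed. The hole is bounded exactly when $v\in\inti\Delta(f)$.
\item If $v$ lies on a face $\Gamma$ of $\Delta(f)$, then $c_v(f)=c_v(f|_\Gamma)$, and $v\in B(f)$ if and only if $v\in B(f|_\Gamma)$. A vertex belongs to $B(f)$ and has $e^{c_v}=|a_v|$. Along an edge, $c_v$ is piecewise linear and breaks exactly at the points of $B(f)$. Its slopes are minus the logarithms of the moduli of the roots of $f|_\Gamma$, and they give the positions of the tentacles.
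\end{enumerate}

\subsection{Harnack curves}
A \emph{Harnack polynomial} is a reduced real Laurent polynomial with two-dimensional Newton polygon that defines a Harnack curve in the sense of \cite{MR,Ola}. Isolated real nodes and tangencies with the axes are allowed, and there are no other singularities. Thus
\[
\Hdel=\{f\in\PP\mid\Delta(f)=\Delta\}/(\Sigma\times\Aff).
\]
Let $\MA$ denote the Monge--Amp\`ere measure of a convex function and $dx$ the Lebesgue measure.

\begin{proposition}[\cite{PR,MR}]\label{prop:MR}
Let $f$ be real with two-dimensional Newton polygon. The measure $\MA(R_f)$ is finite, is supported on $\AAA(f)$, and is at least $\pi^{-2}dx$ there. It equals $\pi^{-2}dx$ on $\AAA(f)$ if and only if $f$ is Harnack. In that case $f$ is irreducible, and each fibre of $\Log\colon\{f=0\}\to\AAA(f)$ is one orbit of complex conjugation. The fibre over a point of $\partial\AAA(f)$ is one smooth real point.
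\end{proposition}

For this form of the statement, with the real structure fixed, see also \cite[Proposition 2.5]{Ola} and \cite[Corollary 14.1]{Nis}. The condition can be written as $\MA(R_f)\le\pi^{-2}dx$, which passes to limits. Hence a limit of Harnack polynomials is Harnack if its Newton polygon is two-dimensional.

Let $\PP^\circ=\{f\in\PP\mid B(f)=A\}$. It consists of the polynomials with Newton polygon $\Delta$ that define smooth Harnack curves transverse to the axes. It is open in $\RR^A$, and it is nonempty by patchworking \cite[Appendix]{Mik}.

\subsection{The secondary polytope}\label{sec:X}
A regular subdivision $\SSS$ of $A$ is given by its facets $B_1,\dots,B_s\subseteq A$, and we put $\Delta_i=\conv B_i$. Let $\sigma(\SSS)\subseteq\RR^A$ be the cone of height functions that induce $\SSS$. Its linear span $L_\SSS$ consists of the functions that are affine on each $B_i$. These cones form the normal fan of $\Sec(A)$ \cite[Chapter 7]{GKZ}. The nonnegative part of the corresponding toric variety is
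\[
X=\bigsqcup_\SSS X_\SSS,\qquad X_\SSS=\RR^A/L_\SSS .
\]
The moment map is a homeomorphism $X\to\Sec(A)$ that takes $X_\SSS$ onto the open face indexed by $\SSS$ \cite[Section 4.2]{Ful}.

We represent the class of $\eta\in\RR^A$ by $y=e^{-\eta}\in\RR_{>0}^A$. The dense stratum is $X^\circ=\RR^A_{>0}/\Aff$. Let $U_\SSS$ be the union of the strata of the coarsenings of $\SSS$; it is open in $X$. A rational linear form $r$ that is nonnegative on $\sigma(\SSS)$ gives a \emph{monomial} $e^{-r(\eta)}$, which extends continuously from $X^\circ$ to $U_\SSS$. It vanishes on $X_\SSS$ unless $r$ vanishes on $L_\SSS$.

For an affinely independent triple $\tau\subseteq B_i$, let $y^\tau$ be the rescaling of $y$ by $\Aff$ that equals $1$ on $\tau$. Its entries are monomials, so $y\mapsto y^\tau$ extends to a continuous map $U_\SSS\to\OO$. For $y\in X_\SSS$ the vector $y^\tau$ has support $B_i$, and these vectors, one for each facet, determine $y$.

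\section{The logarithm of a Harnack polynomial}\label{sec:log}

\subsection{A comparison principle}

\begin{proposition}\label{prop:compare}
Let $f,f'\in\PP$. If $c_v(f')\le c_v(f)$ for all $v\in B(f')$, then $R_{f'}\le R_f$.
\end{proposition}
\begin{proof}
On $E_v(f')$ we have $R_{f'}=c_v(f')+\langle v,\cdot\rangle\le R_f$. So the set $\{R_{f'}>R_f\}$ lies in $\AAA(f')$ and has finite area. Fix $\delta>0$ and let $U=\{R_{f'}>R_f+\delta\}$. Both functions are Lipschitz, so each point of $U$ is the centre of a disc of fixed radius inside $\{R_{f'}>R_f\}$. Hence $U$ is bounded.

On $U$ we have $\MA(R_f+\delta)\le\pi^{-2}dx=\MA(R_{f'})$, and the two functions agree on $\partial U$. The comparison principle \cite[Theorem 1.4.6]{Gut} says that, of two convex functions that agree on the boundary of a bounded open set, the one with the larger Monge--Amp\`ere measure is the smaller. Thus $R_{f'}\le R_f+\delta$ on $U$, and $U$ is empty.
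\end{proof}

\subsection{The Laurent series on a hole}
Fix $f\in\PP$ and $v\in B(f)$. For $w\in\ZZ^2\setminus\{0\}$ put
\begin{equation}\label{eq:gamma}
\rho_w(t)=\inf_{\langle w,x\rangle\ge t}\bigl(R_f(x)-F_v(x)\bigr),\qquad
\gamma_w=\int_\RR e^{-t}\rho_w(t)\,dt .
\end{equation}
The function $\rho_w$ is nonnegative, grows at most linearly, and vanishes for $t<\sup_{E_v}\langle w,\cdot\rangle$. So $0\le\gamma_w<\infty$. If $v\in\inti\Delta(f)$, then all $\gamma_w$ are positive.

\begin{theorem}\label{thm:log}
There is $s\in\{\pm1\}^2$ such that, for all $\zeta\in\CC^2$ with $\operatorname{Re}\zeta\in E_v(f)$,
\begin{equation}\label{eq:log}
f(se^\zeta)=\pm\exp\bigl(F_v(\zeta)-G(\zeta)\bigr),\qquad G(\zeta)=\sum_{w\ne0}\gamma_we^{\langle w,\zeta\rangle}.
\end{equation}
\end{theorem}
\begin{proof}
After dividing $f$ by a monomial we may assume $v=0$ and $c_0=0$. The convex set $E_0$ contains no line, so its boundary is connected. By Proposition~\ref{prop:MR} the zeros of $f$ over $\partial E_0$ lie in a single real quadrant. After a sign change we may assume that it is the positive quadrant, and that $f$ is positive at the positive points over $E_0$. As the order is $0$, there is a Laurent expansion $-\log f=\sum_w\gamma'_wz^w$ on $\Log^{-1}(E_0)$, with real coefficients and $\gamma_0'=-c_0=0$.

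We must show that $\gamma_w'=\gamma_w$. By a monomial change of variables we may take $w=(k,0)$ with $k\ge1$. Call the variables $(z,u)$ and write $f=\sum_{j=-p}^qf_j(z)u^j$, with $f_{-p}$ and $f_q$ nonzero. Then $p,q\ge0$ and $p+q\ge1$. By irreducibility, $f(z,\cdot)$ is not identically zero for any $z\in\CC^*$. Let
\[
r_1(z)\le\dots\le r_{p+q}(z)
\]
be the moduli of the $p+q$ roots of $u^pf(z,u)$ in $\CC\mathbb{P}^1$. They are continuous functions with values in $[0,\infty]$, and $r_j(\bar z)=r_j(z)$. Put $r_0=0$ and $r_{p+q+1}=\infty$. We write $z=e^{x+i\theta}$.

\emph{Step 1. For fixed $x$, each of $r_1,\dots,r_{p+q}$ is strictly monotone in $\theta\in[0,\pi]$, and $\max_\theta r_j\le\min_\theta r_{j+1}$.}
A fibre of $\Log$ contains at most one zero of $f$ with $\operatorname{Im}z>0$. So on $(0,\pi)$ the function $r_j$ takes each value in $(0,\infty)$ at most once. It takes the values $0$ and $\infty$ finitely often, and is therefore strictly monotone. Suppose that $r_j$ and $r_{j+1}$ take the same value in $(0,\infty)$ at $\theta,\theta'\in(0,\pi)$. Then $\theta=\theta'$, and $f(z,\cdot)$ has a multiple root there. This happens for finitely many $z$ only. So the two open intervals of values are disjoint, which proves the claim.

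\emph{Step 2. We have $r_p(z)<r_{p+1}(z)$ unless $z$ is a positive real number.}
Let $I$ be the projection of $E_0$ to the first axis. For $x\in I$, the argument principle shows that $(x,y)\in E_0$ if and only if $\max_\theta r_p<e^y<\min_\theta r_{p+1}$. If $p\ge1$, the lower end of this interval is a point of $\partial E_0$, and the only zero of $f$ over it is positive. So $r_p$ is largest at $\theta=0$, and it decreases on $[0,\pi]$. Likewise $r_{p+1}$ increases if $q\ge1$. By continuity the direction of monotonicity is the same for all $x\in\RR$, and the claim follows.

\emph{Step 3.} Define
\[
\Psi(z)=\inf_{y\in\RR}\frac1{2\pi}\int_0^{2\pi}\log|f(z,e^{y+i\phi})|\,d\phi .
\]
By Jensen's formula, the infimum is attained at any $y$ with $r_p(z)\le e^y\le r_{p+1}(z)$. If $p=0$ or $q=0$, it is the monotone limit as $y\to-\infty$ or $y\to+\infty$. By Step 1 the same $y$, or the same limit, serves for a whole circle $|z|=e^x$. So the mean of $\Psi$ over this circle is
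\[
\psi(x)=\inf_yR_f(x,y).
\]
This function is convex, Lipschitz and nonnegative, and it vanishes on $I$.

Outside a finite set, $\Psi$ is the maximum of $\log|f_q\,u_{j_1}\cdots u_{j_q}|$ over all choices of $q$ of the roots. Also $\Psi\le K(1+|x|)$ for some $K$. Hence $\Psi$ is subharmonic, after changing it at finitely many points if necessary. By Step 2, away from the positive axis we may take $y$ locally constant, so $\Psi$ is harmonic there. Its Laplacian in $(x,\theta)$ is thus a measure carried by $\theta=0$, and averaging in $\theta$ identifies it as $2\pi\,\psi''\otimes\delta_0$. The Fourier coefficient $\Psi_k(x)=\frac1{2\pi}\int\Psi e^{-ik\theta}d\theta$ therefore satisfies
\[
\Psi_k''-k^2\Psi_k=\psi''.
\]
It grows at most linearly, because $\Psi\le K(1+|x|)$ and $\Psi$ has nonnegative means. The only such solution is
\[
\Psi_k(x)=-\frac1{2k}\int_\RR e^{-k|x-t|}\,\psi''(dt).
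\]
For $x\in I$, on the other hand, we may compute $\Psi$ on a torus over $E_0$. This gives $\Psi_k(x)=-\frac12(\gamma_w'e^{kx}+\gamma'_{-w}e^{-kx})$. Fix $x_1\in I$, compare the coefficients of $e^{kx}$, and integrate by parts twice:
\[
\gamma_w'=\frac1k\int_{x_1}^\infty e^{-kt}\psi''(dt)=k\int_{x_1}^\infty e^{-kt}\psi(t)\,dt .
\]
Since $\rho_w(kt)$ equals $\psi(t)$ for $t\ge x_1$ and $0$ for $t\le x_1$, this is $\gamma_w$.
\end{proof}

The formula gives the monotonicity that we need. If $v\in B(f)$, $R_{f'}\le R_f$ and $c_v(f')=c_v(f)$, then $F_v\le R_{f'}\le R_f$, and so
\begin{equation}\label{eq:monotone}
E_v(f)\subseteq E_v(f')\qquad\text{and}\qquad\gamma_w(f')\le\gamma_w(f)\ \text{ for all }w.
\end{equation}

\begin{corollary}\label{cor:lip}
The group $\Sigma$ acts freely on $\PP$, and $R_f$ determines the orbit of $f$. Each $f_0\in\PP$ has a neighbourhood in $\PP$ on which
\[
\|f-f'\|\le K\sup|R_f-R_{f'}|
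\]
for some constant $K$.
\end{corollary}
\begin{proof}
If $f(sz)=\pm f(z)$, then $s$ fixes the unique zero over a boundary point of the amoeba. So $s=(1,1)$, and the action is free. By \eqref{eq:log}, $R_f$ determines $f$ up to $\Sigma$.

Choose a closed disc of centre $x_0$ and radius $r$ in a hole $E_v(f_0)$. It lies in $E_v(f)$ and $E_v(f')$ for $f,f'$ near $f_0$. Let $\delta=\sup|R_f-R_{f'}|$. The intercepts $c_v$ differ by at most $\delta$. The functions $\rho_w$ differ by at most $2\delta$, and both vanish for $t\le\langle w,x_0\rangle+r|w|$. Hence
\[
|\gamma_w(f)-\gamma_w(f')|\,e^{\langle w,x_0\rangle}\le2\delta e^{-r|w|}.
\]
The exponents in \eqref{eq:log} thus differ by $O(\delta)$ over $x_0$, so $\|f-\varsigma f'\|\le K\delta$ for some $\varsigma\in\Sigma$. Since the action is free, $\|f-f'\|\le\|f-\varsigma f'\|$ on a small neighbourhood of $f_0$.
\end{proof}

\section{Coordinates on the space of Harnack polynomials}\label{sec:gauge}

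\subsection{Gauges}
We need two systems of coordinates, so we isolate their common properties.

\begin{lemma}\label{lem:ccont}
For $v\in A$, the function $c_v\colon\PP\to[-\infty,\infty)$ is continuous.
\end{lemma}
\begin{proof}
It is upper semicontinuous, being an infimum of continuous functions. This proves continuity at $f$ when $v\notin\Delta(f)$. If $v\in B(f)$, then near $f$ the infimum is attained at a fixed point of $E_v(f)$. If $v\in\inti\Delta(f)$, then $R_f-\langle v,\cdot\rangle$ is a convex function tending to $+\infty$, so the minimizers for nearby polynomials stay in a compact set. In both cases continuity follows. Otherwise $v$ lies on an edge of $\Delta(f)$, between two consecutive points $v',v''\in B(f)$. The intercepts of $f$ are affine on $[v',v'']$. Concavity and the continuity of $c_{v'}$ and $c_{v''}$ then give lower semicontinuity of $c_v$.
\end{proof}

\begin{definition}
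A \emph{gauge} is a family $b=(b_v)_{v\in A}$ of continuous $\Sigma$-invariant functions $\PP\to\RR_{\ge0}$ with the following properties.
\begin{enumerate}[(G1)]
\item $b_v(\lambda\cdot f)=e^{\lambda(v)}b_v(f)$ for $\lambda\in\Aff$.
\item $b_v\le e^{c_v}$, and $b_v(f)>0$ if and only if $v\in B(f)$.
\item If $R_{f'}\le R_f$ and $c_v(f')=c_v(f)$, then $b_v(f)\le b_v(f')$.
\item If $v$ lies on a face $\Gamma$ of $\Delta(f)$, then $b_v(f)$ depends only on $f|_\Gamma$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:gauge}
Every gauge induces a homeomorphism $\PP/\Sigma\to\OO$. If $B(f')\subseteq B(f)$, then
\begin{equation}\label{eq:est}
\sup(R_{f'}-R_f)\le\max_{v\in B(f')}\bigl(c_v(f')-c_v(f)\bigr)\le\max_{v\in B(f')}\log\frac{b_v(f')}{b_v(f)} .
\end{equation}
\end{theorem}
\begin{proof}
Let $\delta$ be the middle term, attained at $v$. Proposition~\ref{prop:compare} gives $R_{f'}\le R_f+\delta=R_{e^\delta f}$. The polynomials $e^\delta f$ and $f'$ have the same intercept at $v$, so (G1) and (G3) give $e^\delta b_v(f)\le b_v(f')$. This proves \eqref{eq:est}. If $b(f)=b(f')$, then $B(f)=B(f')$ and $R_f=R_{f'}$. By Corollary~\ref{cor:lip} the map is injective on $\PP/\Sigma$.

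Next we show that it is proper. Suppose $b(f_k)\to y\in\OO$. Comparing $f_k$ with a fixed element of $\PP^\circ$ in \eqref{eq:est} shows that $R_{f_k}(0)$ is bounded above. So a subsequence of $f_k$ converges to some $f\in\RR^A$. By (G2), $y_v\le\liminf e^{R_{f_k}(x)-\langle v,x\rangle}$ for all $x$. Hence $f\ne0$, and $c_v(f)$ is finite on the support of $y$. Thus $\Delta(f)$ is two-dimensional and $f\in\PP$.

Finally, $b$ is locally injective on the nonempty open set $\PP^\circ=b^{-1}(\RR_{>0}^A)$ of $\RR^A$. Its image is open by invariance of domain, and closed in $\RR_{>0}^A$ by properness. So $b(\PP)$ contains $\RR^A_{>0}$. It is closed in $\OO$, and hence equal to $\OO$. A proper continuous bijection between these spaces is a homeomorphism.
\end{proof}

\subsection{The critical values}
Let $v\in B(f)$. Since $\gamma_w\ge0$, we have $\operatorname{Re}G(x+i\theta)\le G(x)$. So the minimum in \eqref{eq:mu} is attained at the real point $se^x$, and
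\begin{equation}\label{eq:muG}
\mu_v(f)=\sup_{x\in E_v(f)}e^{c_v-G(x)} .
\end{equation}
If $v\in\inti\Delta(f)$, then $G$ has positive definite Hessian and tends to $+\infty$ at $\partial E_v$. In that case $f/z^v$ has exactly one real critical point inside the oval of order $v$, and $\mu_v$ is the modulus of the critical value.

\begin{proposition}\label{prop:mu}
The family $(\mu_v)_{v\in A}$ is a gauge.
\end{proposition}
\begin{proof}
Invariance under $\Sigma$ and (G1) are clear. Properties (G2) and (G3) follow from \eqref{eq:muG} and \eqref{eq:monotone}.

For (G4) we show that $\mu_v(f)=\mu_v(f|_\Gamma)$, where $v\in B(f)$ and $\Gamma\ni v$ is a proper face. Let $u$ be a vector such that $\langle\cdot,u\rangle$ is maximal on $\Delta(f)$ exactly along $\Gamma$. Then
\begin{equation}\label{eq:face}
\frac{f(e^{tu}z)}{(e^{tu}z)^v}\longrightarrow\frac{f|_\Gamma(z)}{z^v}\qquad(t\to+\infty),
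\end{equation}
which gives $\mu_v(f)\ge\mu_v(f|_\Gamma)$. The function $R_f-F_v$ does not increase in the direction $u$, so $E_v+tu\subseteq E_v$ for $t\ge0$. Hence $\gamma_w=0$ when $\langle w,u\rangle>0$, and $G(x+tu)$ does not increase with $t$. With \eqref{eq:face} this gives the opposite inequality.

Lower semicontinuity of $\mu_v$ is immediate from \eqref{eq:mu}. For upper semicontinuity at $f$ we distinguish three cases.

If $v$ is outside $\Delta(f)$ or is a vertex of it, then $\mu_v\le e^{c_v}$ with equality at $f$, and Lemma~\ref{lem:ccont} applies.

If $v\in\inti\Delta(f)$, the holes $E_v(f')$ for $f'$ near $f$ stay in a compact set. We may then pass to the limit in the tori of \eqref{eq:mu}.

Suppose $v$ is interior to an edge $\Gamma$ of $\Delta(f)$ with primitive direction $e$. For $f'$ near $f$, use the intercepts of $f'$ at the lattice points of $\Gamma$ to define
\[
\alpha^\pm_j=\exp\bigl(c_{v\pm je}-c_{v\pm(j-1)e}\bigr),\qquad j\ge1.
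\]
By concavity both finite sequences are nonincreasing. Assume $v\in B(f')$. Since $R_{f'}\ge F_{v\pm je}$, for $k\ge1$ we have
\[
\rho_{\pm ke}(t)\ge\max_{j\ge0}\Bigl(\frac{jt}k+c_{v\pm je}-c_v\Bigr)=\sum_{j\ge1}\Bigl(\frac tk+\log\alpha_j^\pm\Bigr)_+ ,
\]
and so $\gamma_{\pm ke}\ge\frac1k\sum_j(\alpha_j^\pm)^k$. Discarding the other terms of $G$ in \eqref{eq:muG} gives
\[
\mu_v(f')\le e^{c_v}\max_{t>0}\ \prod_j(1-\alpha^+_jt)_+\prod_j(1-\alpha^-_j/t)_+ .
\]
This also holds when $v\notin B(f')$. The right side is continuous in $f'$ by Lemma~\ref{lem:ccont}. For $f'=f$, the numbers $1/\alpha_j^+$ and $\alpha_j^-$ are the moduli of the roots of $f|_\Gamma$ in the variable $z^e$. By the triangle inequality, the right side is then at most $\mu_v(f|_\Gamma)=\mu_v(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Combine Theorem~\ref{thm:gauge} and Proposition~\ref{prop:mu}.
\end{proof}

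\section{The compactification}\label{sec:compact}

\subsection{Harnack meshes}
Let $\SSS$ be a regular subdivision with facets $B_1,\dots,B_s$. Following \cite[Definition 5.4]{Ola}, a \emph{Harnack mesh} over $\SSS$ is a tuple $\Mesh=(C_1,\dots,C_s)$, with $C_i\in\mathcal{H}_{\Delta_i}$, for which there is a single polynomial $f$ such that $f|_{\Delta_i}$ represents $C_i$ and $B(f|_{\Delta_i})=B_i$ for all $i$. These meshes form the cell $\Hdel(\SSS)$, and $\Hdelc$ is the disjoint union of the cells. The subdivisions with one facet account for $\Hdel$.

The \emph{expanded spine} of $C_i$ is the corner locus of $\max_vF_v$, the maximum being over $v\in\Delta_i\cap\ZZ^2$. The function $h=-c$ on these points is the restriction of a convex function. So $\Delta_i$ has a unimodular triangulation $T_i$ on which the piecewise linear interpolation of $h$ is convex. Let $e$ be an interior edge of $T_i$, lying between the triangles $\tau$ and $\conv(e,w)$. The lattice length of the edge of the spine dual to $e$ is
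\begin{equation}\label{eq:length}
\ell_e=h(w)-\lambda_\tau(w)\ge0,
\end{equation}
where $\lambda_\tau$ is the affine function equal to $h$ at the vertices of $\tau$.

\begin{definition}\label{def:marked}
Let $e\not\subseteq\partial\Delta$ be a primitive segment with ends in $A$. Put $\ell_e(\Mesh)=\infty$ if $e$ lies in the boundary of some $\Delta_i$. Define $\ell_e(\Mesh)$ by \eqref{eq:length} if $e$ is an interior edge of some $T_i$, and put $\ell_e(\Mesh)=0$ otherwise. This does not depend on the choice of the $T_i$. The \emph{marked topology} is the coarsest one for which all the functions $\ell_e\colon\Hdelc\to[0,\infty]$ are continuous.
\end{definition}

The infinite lengths determine the polygons $\Delta_i$, and the finite ones determine the intercepts of $C_i$ up to $\Aff$. By Proposition~\ref{prop:compare} and Corollary~\ref{cor:lip} they determine the mesh. So the marked topology is metrizable.

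The $T_i$ form a unimodular triangulation $T$ of $\Delta$. Olarte's curve $\Upsilon(\Mesh)\in\Mtropc$ is the dual graph of $T$, with lengths $\ell_e$ and with legs labelled by the primitive segments of $\partial\Delta$. The map $\Upsilon$ is continuous on each of the finitely many closed sets $\{\ell_e=0\text{ for }e\notin T\}$. So it is continuous in the marked topology.

\subsection{The map to $X$}
Fix a gauge $b$. Given a mesh over $\SSS$ and a polynomial $f$ as above, put $y_v=b_v(f|_{\Delta_i})$ for $v\in B_i$. This is consistent by (G4). By (G1), the class of $y$ in $X_\SSS$ depends only on the mesh. We call it $\beta(\Mesh)$.

\begin{proposition}\label{prop:homeo}
The map $\beta\colon\Hdelc\to X$ is a homeomorphism for the marked topology, and it takes $\Hdel(\SSS)$ onto $X_\SSS$.
\end{proposition}
\begin{proof}
Injectivity follows from Theorem~\ref{thm:gauge}, applied to each facet.

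For surjectivity, take $y\in\RR_{>0}^A$ and $\eta\in\sigma(\SSS)$. Let $\lambda_i$ be the affine function equal to $\eta$ on $B_i$, so that $\lambda_i<\eta$ on $A\setminus B_i$. Choose $f_k\in\PP$ with $b(f_k)=e^{-k\eta}y$. Then $b((k\lambda_i)\cdot f_k)$ tends to the vector equal to $y$ on $B_i$ and to $0$ elsewhere. By Theorem~\ref{thm:gauge}, along a subsequence each $(k\lambda_i)\cdot f_k$ converges to some $f^i\in\PP$ on which $b$ takes this value. In particular $B(f^i)=B_i$ and $\Delta(f^i)=\Delta_i$. Since $\lambda_i=\lambda_j$ on $\Delta_i\cap\Delta_j$, the polynomials $f^i$ and $f^j$ have the same coefficients there. So they are truncations of one polynomial, and they define a mesh that maps to the class of $y$.

As $X$ is compact and $\Hdelc$ is Hausdorff, it remains to show that each $\ell_e\circ\beta^{-1}$ is continuous. By a diagonal argument, it is enough to consider sequences $y_k\in X^\circ$ that converge to a point $y\in X_\SSS$. Choose affinely independent triples $\tau_i\subseteq B_i$, and polynomials with $b(f_k^i)=y_k^{\tau_i}$ and $b(f^i)=y^{\tau_i}$. By Theorem~\ref{thm:gauge}, $f^i_k\to f^i$ modulo $\Sigma$. By Lemma~\ref{lem:ccont}, the functions $h_k^i=-c(f_k^i)$ converge to $-c(f^i)$ on $A\cap\Delta_i$, and to $+\infty$ on the rest of $A$. For fixed $k$ they differ from each other by affine functions.

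After passing to a subsequence, we may assume that all the $h_k^i$ have convex interpolations on one unimodular triangulation $T$ of $\Delta$. Suppose a triangle of $T$ has an interior point in $\Delta_i$. By convexity the interpolation of $h_k^i$ at that point is bounded above. It is a fixed positive combination of the three values at the vertices, which are bounded below. So these vertices lie in $\Delta_i$.

Thus $T$ restricts to a triangulation of each $\Delta_i$, and we may use it as $T_i$ for the limit mesh. Now apply \eqref{eq:length}. If $e$ is an edge of $T$ interior to $\Delta_i$, the lengths converge to that of the limit mesh. If $e\subseteq\partial\Delta_i$, take $\tau\subseteq\Delta_i$; then $w\notin\Delta_i$, and the lengths tend to $\infty$. If $e$ is not an edge of $T$, all the lengths are $0$, including that of the limit mesh.
\end{proof}

In particular the marked topology is compact. It is therefore equal to the topology induced by $\Upsilon$ if and only if $\Upsilon$ is injective, that is, if and only if the induced topology is Hausdorff. By Theorem~\ref{thm:gauge} it restricts to the usual topology on $\Hdel$.

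\section{The smooth structure}\label{sec:smooth}

\subsection{Charts}\label{sec:charts}
A manifold with generalized corners is locally modelled on the spaces $\Hom(\mathcal L,\RR_{\ge0})$, where $\mathcal L$ is the monoid of lattice points of a rational polyhedral cone \cite{Joy}. A real function is smooth if it is locally a smooth function of finitely many of the monomials given by $\mathcal L$. The implicit function theorem therefore holds with parameters in such a space.

We first put an atlas on $X$. For $\eta\in L_\SSS$, let $\hat\eta\in\RR^A$ be the function that is affine on each $\Delta_i$ and agrees with $\eta$ on each $B_i$. Put
\[
N_\SSS=\{\eta\in L_\SSS\mid\eta\in\ZZ^A\text{ and }\hat\eta\in\ZZ^A\}.
\]
Lattices of this kind appear in the stack structure of toric Chow quotients \cite{AM}. Choose a full lattice $\Lambda_\SSS$ of rational linear forms on $\RR^A/\Aff$ whose restrictions to $L_\SSS/\Aff$ are exactly the forms integral on $N_\SSS$. The nonnegative part of a toric variety does not depend on the lattice, so the monomials identify $U_\SSS$ with $\Hom(\Lambda_\SSS\cap\sigma(\SSS)^\vee,\RR_{\ge0})$.

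If $\SSS'$ coarsens $\SSS$, then $N_{\SSS'}=N_\SSS\cap L_{\SSS'}$. So $\Lambda_\SSS$ and $\Lambda_{\SSS'}$ have the same restrictions to $L_{\SSS'}$. On $U_{\SSS'}$, the monomials of one chart are then those of the other times real powers of positive monomials. The charts are therefore compatible, and the smooth structure does not depend on the choices. A map $y\mapsto e^{\phi(y)}y$ with $\phi$ smooth is smooth, since it multiplies each monomial by a smooth positive function.

The map $\eta\mapsto(\hat\eta,\eta-\hat\eta)$ splits the monoid of $U_\SSS$ as $\mathcal L_\SSS\times\NN^k\times\ZZ^d$. Here $k$ is the number of points that $\SSS$ omits, and $\mathcal L_\SSS$ is the monoid of the full subdivision with the same polygons. This is the form proposed in \cite[Section 6.2]{Ola}. Two cases matter below. If $\SSS$ is full, we can take all integral forms for $\Lambda_\SSS$. On the union of the strata with one facet, we get the ordinary manifold with corners
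\begin{equation}\label{eq:corner}
\{y\in\RR^A_{\ge0}\mid y_v>0\text{ at the vertices of }\Delta\}/\Aff .
\end{equation}

The charts that we must extend are the following.

\smallskip
(I) On $\Hdel$, take the intercepts $c_v$ for $v\in\partial\Delta$ modulo $\Aff$, which are equivalent to the tentacle positions, and the areas of $E_v$ for $v\in\inti\Delta$. By \cite[Proposition 4.2 and Theorem 4.3]{Ola} this is a global chart with corners. In it the coefficients of $f$, locally normalized, are smooth functions up to the boundary. The boundary is defined by the areas and by the distances between consecutive parallel tentacles,
\[
\delta_v=2c_v-c_{v+e}-c_{v-e},
\]
where $v$ is interior to an edge of $\Delta$ with primitive direction $e$.

\smallskip
(II) Let $\FF$ be the union of the cells of full subdivisions. Define $\mathbf c\colon\FF\to X$ in the same way as $\beta$, with $e^{c_v}$ in place of $b_v$. It is injective by Proposition~\ref{prop:compare} and Corollary~\ref{cor:lip}. The monomials of $X$ pull back to exponentials of integer combinations of the edge lengths of the spine. These are the coordinates of the charts in \cite[Proposition 6.4]{Ola}, and we take $\mathbf c$ as the precise definition of those charts.

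\subsection{A smooth gauge}
The gauge $\mu$ does not match these charts. For example, it vanishes to second order in $\delta_v$ when two tentacles meet. We modify it as follows.

\begin{definition}\label{def:b}
Let $f\in\PP$. Put $b_v(f)=0$ if $v\notin B(f)$. For $v\in B(f)$:
\begin{itemize}
\item if $v$ is a vertex of $\Delta$, put $b_v=e^{c_v}$;
\item if $v$ is another point of $\partial\Delta$, put $b_v=e^{c_v}(1-e^{-\delta_v})$, where $\delta_v\in(0,\infty]$;
\item if $v\in\inti\Delta$, let $b_v$ be the positive solution of
\begin{equation}\label{eq:b}
\sum_{k\ge1}I_k\,b^k=1,\qquad I_k=\bigl|\Av_x\bigl((z^v/f)^k\bigr)\bigr|,\quad x\in E_v(f).
\end{equation}
\end{itemize}
\end{definition}

The numbers $I_k$ do not depend on $x$, by Cauchy's theorem.

\begin{proposition}\label{prop:b}
Equation \eqref{eq:b} has a unique positive solution, and it is smaller than $\mu_v$. The family $(b_v)$ is a gauge. If $f_0\in\PP$ and $v\in B(f_0)\cap\inti\Delta$, then near $f_0$ the function $b_v$ is the restriction of an analytic function on an open subset of $\RR^A$.
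\end{proposition}
\begin{proof}
Let $v\in B(f)\cap\inti\Delta$. By \eqref{eq:log}, $I_k$ is the constant term of $e^{-kc_v}\exp(kG)$, so it is positive. Moreover, for the right choice of sign, the function $\varphi=\pm f/z^v$ satisfies $\Av_x\varphi^{-k}=I_k$ for all $k$. Clearly $I_k\le\mu_v^{-k}$. We claim that
\begin{equation}\label{eq:recurrent}
\sum_{k\ge1}I_k\,\mu_v^k=\infty .
\end{equation}

Change signs so that $s=(1,1)$, and let $\Gamma$ be the smallest face of $\Delta(f)$ that contains $v$. By \eqref{eq:face}, the numbers $I_k$ and $\mu_v$ are the same for $f$ and $f|_\Gamma$. Also the reciprocal of $\varphi_\Gamma=\pm f|_\Gamma/z^v$ has nonnegative Laurent coefficients on $E_v(f|_\Gamma)$. This hole is bounded modulo the directions in which $\varphi_\Gamma$ is constant. So $\varphi_\Gamma(e^x)$ attains its maximum $\mu_v$ at a point $x^*$ of the hole.

The Laurent coefficients of $\mu_v/\varphi_\Gamma(e^{x^*}z)$ then form a probability distribution on $\ZZ^2$. It has exponential tails, and it has mean zero because $x^*$ is critical. The number $I_k\mu_v^k$ is the probability that the random walk with this step distribution is at the origin at time $k$. A walk in the plane with mean zero and finite variance is recurrent \cite{CF}, and this is \eqref{eq:recurrent}. The first assertion follows.

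Now choose $x\in E_v(f_0)$ such that $|f_0/z^v|>b_v(f_0)$ on the torus over $x$. Near $(f_0,b_v(f_0))$, equation \eqref{eq:b} reads
\begin{equation}\label{eq:bint}
\Av_x\frac{b}{\varphi-b}=1 .
\end{equation}
The sign in $\varphi$ is locally constant, being fixed by $\Av_x\varphi^{-1}>0$. The left side is analytic in $(f,b)$ and has positive derivative in $b$. This gives the analytic extension, and continuity at $f_0$. Where $v\notin B(f_0)$, continuity follows from $b_v\le\mu_v$. Invariance under $\Sigma$, (G1) and (G2) are clear. Property (G3) holds because $I_k$ is increasing in the $\gamma_w$, and (G4) because $I_k$ is the same for $f$ and $f|_\Gamma$.

For $v\in\partial\Delta$, the formulas of Definition~\ref{def:b} hold whenever $c_v$ is finite, and $b_v\le e^{c_v}$. So continuity follows from Lemma~\ref{lem:ccont}. Under the hypothesis of (G3), the intercepts $c_{v\pm e}$ of $f'$ are at most those of $f$, which proves (G3). The other properties follow from fact (d) of Section~\ref{sec:prelim}.
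\end{proof}

From now on $b$ is this gauge, and $\beta$ is the homeomorphism that it defines.

\subsection{The chart on $\Hdel$}
The delicate point is the behaviour of $b_v$ when an oval shrinks to a node.

\begin{lemma}\label{lem:node}
Let $f_0\in\PP$ have Newton polygon $\Delta$, and let $v\in A\cap\inti\Delta$ with $v\notin B(f_0)$. Then near $f_0$ we have $b_v=\vartheta\cdot\area E_v$, where $\vartheta$ is a positive smooth function on a neighbourhood of $f_0$ in $\RR^A$.
\end{lemma}
\begin{proof}
By density and continuity it suffices to prove the identity on $\PP^\circ$. As $f\to f_0$ in $\PP^\circ$, the critical point at which $\mu_v(f)$ is attained stays in a compact set, and $\mu_v(f)\to0$. So it accumulates only at nodes of $f_0$. By Theorem~\ref{thm1}, $f_0$ has arbitrarily small neighbourhoods whose intersection with $\PP^\circ$ is connected. Hence the critical point converges to one node.

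After a sign change, the function $\varphi_f(\zeta)=f(e^\zeta)e^{-\langle v,\zeta\rangle}$ has a nondegenerate real local maximum $x(f)$ near that node, for every $f\in\RR^A$ near $f_0$. The point $x(f)$ and the value $\mu(f)$ are analytic in $f$, and $\mu=\mu_v$ on $\PP^\circ$. The Morse lemma with parameters gives analytic coordinates $\xi$, real on real points, in which $\varphi_f=\mu-\xi_1^2-\xi_2^2$. For $f\in\PP^\circ$ the hole $E_v$ is the disc $|\xi|^2<\mu$. So its area is $\mu$ times a positive analytic function, and it remains to compare $b_v$ with $\mu$.

For small $t>0$ put
\[
J(f,t)=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}\frac{d\theta}{\varphi_f(x(f)+i\theta)-\mu(f)+t}.
\]
By Proposition~\ref{prop:MR} the node is the only zero of $f_0$ on its torus. So the part of the integral outside a small disc around $\theta=0$ is analytic near $(f_0,0)$. Inside the disc, the contour has the form $\xi=i\xi'+O(|\xi'|^2)$ with $\xi'\in\RR^2$. We deform it linearly to $\xi=i\xi'$. The denominator keeps a positive real part during the deformation, and the boundary of the disc contributes an analytic term. In polar coordinates, what remains is
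\[
\int_0^{\varrho_0}\frac{\omega(f,-\varrho)}{\varrho+t}\,d\varrho ,
\]
where $\omega$ is real analytic and $\omega(f_0,0)>0$. Consequently
\[
J(f,t)=-\omega(f,t)\log t+\Theta(f,t),
\]
with $\Theta$ real analytic near $(f_0,0)$.

By \eqref{eq:bint}, for $f\in\PP^\circ$ the number $b_v$ is the unique $b\in(0,\mu)$ with $J(f,\mu-b)=1/b$. We first solve $J(f,t)=1/b$ for $t$. Put $\omega_0=\omega(f,0)$. Let $\epsilon=\exp(-1/(b\,\omega_0))$ for $b>0$, and $\epsilon=0$ for $b\le0$. Both $\epsilon$ and $\epsilon/b$ are smooth in $(f,b)$. With $t=\nu\epsilon$, the equation becomes
\[
\omega(f,\nu\epsilon)\log\nu=\Theta(f,\nu\epsilon)+\frac{\omega(f,\nu\epsilon)-\omega_0}{b\,\omega_0}.
\]
The last term is $\nu\epsilon/b$ times an analytic function of $(f,\nu\epsilon)$, so it is smooth and vanishes for $b\le0$. The implicit function theorem gives a smooth positive solution $\nu(f,b)$ near $(f_0,0)$.

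The condition $t=\mu-b$ now reads
\[
\mu(f)=b\,\bigl(1+\nu\,\epsilon/b\bigr).
\]
By the implicit function theorem again, this has a smooth solution $b(f)$ with $b(f_0)=0$, and $\mu/b$ is smooth and positive. On $\PP^\circ$ the solution lies in $(0,\mu)$, so it is $b_v$.
\end{proof}

\begin{proposition}\label{prop:chartI}
The map $\beta$ is a diffeomorphism from $\Hdel$, with the chart {\rm(I)}, onto the manifold with corners \eqref{eq:corner}.
\end{proposition}
\begin{proof}
We work before dividing by $\Aff$, with all the boundary intercepts and the areas as coordinates. By Theorem~\ref{thm:gauge} it suffices to show that $b$ is a local diffeomorphism at each $f_0$. Let $B=B(f_0)$.

For $v\in B$, the function $b_v$ is smooth and positive near $f_0$. For $v\notin B$, it is a smooth positive multiple of the corresponding boundary defining function, $\delta_v$ or $\area E_v$. This follows from the definition in the first case and from Lemma~\ref{lem:node} in the second. So the Jacobian at $f_0$ is block triangular. One block is diagonal with positive entries. The other is the differential of $(b_v)_{v\in B}$ along the stratum $\{B(f)=B\}$, which has dimension $|B|$.

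On this stratum, \eqref{eq:est} and Corollary~\ref{cor:lip} show that the intercepts and $f$ itself are locally Lipschitz functions of $(b_v)_{v\in B}$. The areas of the nonempty bounded holes are smooth functions of $f$, so they are locally Lipschitz in $(b_v)_{v\in B}$ too. Hence the second block is injective, and the Jacobian is invertible.
\end{proof}

\subsection{The charts around full meshes}

\begin{proposition}\label{prop:chartII}
The map $\mathbf c\circ\beta^{-1}$ is a diffeomorphism from the open set $\beta(\FF)$ onto an open subset of $X$.
\end{proposition}
\begin{proof}
The set $\beta(\FF)$ is open because coarsenings of full subdivisions are full. The map is injective, so we may argue near a point $y_0\in X_\SSS$ with $\SSS$ full. Choose the vertex set $\tau_i$ of a unimodular triangle in each $\Delta_i$. The entries of $y^{\tau_i}$ are then smooth monomials on $U_\SSS$.

\emph{Step 1.} The map $b\colon\PP^\circ\to\RR_{>0}^A$ is a finite covering of a simply connected space. Let $\mathsf f$ be a continuous section. It commutes with the connected group $\Aff$, so
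\[
\kappa_v(y)=a_v(\mathsf f(y))/y_v
\]
is a function on $X^\circ$. As $y\to y_0$, the polynomial $\mathsf f(y^{\tau_i})$ accumulates only on the finite set $b^{-1}(y_0^{\tau_i})$. The point $y_0$ has arbitrarily small neighbourhoods whose intersection with $X^\circ$ is connected. So $\mathsf f(y^{\tau_i})$ converges to some $f^i$, and $B(f^i)=A\cap\Delta_i$. Since $\SSS$ is full, it follows that $\kappa(y)$ converges to some $\kappa_0\in\RR^A$.

\emph{Step 2.} For $(y,\kappa)\in X\times\RR^A$ near $(y_0,\kappa_0)$, the polynomial
\[
f^i_{y,\kappa}=\sum_{w\in A}\kappa_w\,y_w^{\tau_i}\,z^w
\]
is near $f^i$ and depends smoothly on $(y,\kappa)$. For each $v\in A$ choose $i$ with $v\in\Delta_i$. Since $v\in B(f^i)$, the intercept $c_v$ is analytic near $f^i$ in $\RR^A$. If $v\in\inti\Delta$, so is $b_v$, extended by \eqref{eq:bint}. Put
\[
P_v(y,\kappa)=\frac{\exp c_v(f^i_{y,\kappa})}{y_v^{\tau_i}},\qquad
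Q_v(y,\kappa)=\frac{b_v(f^i_{y,\kappa})}{y_v^{\tau_i}}\quad(v\in\inti\Delta).
\]
At a vertex of $\Delta$ put $Q_v=P_v$. At the other boundary points put
\[
Q_v=P_v-\frac{y_{v+e}\,y_{v-e}}{y_v^2}\cdot\frac{P_{v+e}P_{v-e}}{P_v}.
\]
The first fraction is a smooth monomial on $U_\SSS$, because the heights in $\sigma(\SSS)$ are convex along the edges of $\Delta$. Thus $P$ and $Q$ are smooth maps to $\RR_{>0}^A$. With entrywise products, they satisfy
\begin{equation}\label{eq:homog}
P(ty,\kappa/t)=P(y,\kappa)/t,\qquad Q(ty,\kappa/t)=Q(y,\kappa)/t\qquad(t\in\RR^A_{>0}).
\end{equation}
We use this to extend them to a neighbourhood of the orbit of $(y_0,\kappa_0)$. By construction $Q(y,\kappa(y))=\mathbf 1$ for $y\in X^\circ$ near $y_0$.

\emph{Step 3.} Let $y=y_0$ and let $\kappa$ be near $\kappa_0$. By openness, $f^i_{y_0,\kappa}$ is Harnack with all the holes of $\Delta_i$. Up to $\Aff$, these polynomials are truncations of a single one. By (G4) and fact (d), for every $i$ and every $v\in\Delta_i$, the numbers $P_v$ and $Q_v$ are $e^{c_v}$ and $b_v$ of $f^i_{y_0,\kappa}$, divided by the constant $(y_0^{\tau_i})_v$. Apply \eqref{eq:est} and Corollary~\ref{cor:lip} on each facet. They show that $\kappa$ is a Lipschitz function of $P(y_0,\kappa)$, and also of $Q(y_0,\kappa)$. So $\partial_\kappa P$ and $\partial_\kappa Q$ are invertible at $(y_0,\kappa_0)$, and by \eqref{eq:homog} along its whole orbit.

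\emph{Step 4.} Let $t_0=P(y_0,\kappa_0)$. By the implicit function theorem, the set $\{Q=\mathbf 1\}$ is the graph of a smooth function of $y$ near $(y_0,\kappa_0)$. By Step 1 this function extends $\kappa(y)$. Likewise $\{P=\mathbf 1\}$ is the graph of a smooth function near $(t_0y_0,\kappa_0/t_0)$. By \eqref{eq:homog}, the maps
\[
(y,\kappa)\mapsto(Py,\kappa/P)\qquad\text{and}\qquad(y,\kappa)\mapsto(Qy,\kappa/Q)
\]
are mutually inverse between these two graphs. Therefore $y\mapsto P(y,\kappa(y))\,y$ is a diffeomorphism from a neighbourhood of $y_0$ onto an open subset of $X$.

On $X^\circ$, the factor $P_v(y,\kappa(y))$ is the ratio $e^{c_v}/b_v$ for the curve $\beta^{-1}(y)$. By Lemma~\ref{lem:ccont} and the continuity of $b_v$, the same holds on the other strata, facet by facet. So this diffeomorphism is $\mathbf c\circ\beta^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
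Pull back the atlas of $X$ along the homeomorphism $\beta$ of Proposition~\ref{prop:homeo}. The strata of $X$ are the $X_\SSS$, so those of $\Hdelc$ are the cells $\Hdel(\SSS)$. By Propositions~\ref{prop:chartI} and~\ref{prop:chartII}, the charts (I) and (II) are compatible with this atlas.
\end{proof}

\section{The marking is necessary}\label{sec:marking}

We construct two regular unimodular triangulations that are combinatorially isomorphic relative to the boundary. The starting point is the classical pair of non-regular triangulations of two nested triangles \cite{DRS}. Piecewise unimodular twists like the one below are known from the theory of MV-algebras \cite{Pan}.

To \emph{pull} a point in a subdivision is to replace each cell that contains it by the cones from the point over the faces that do not. Pulling preserves regularity. Pulling all the lattice points of a lattice subdivision of a polygon gives a unimodular triangulation \cite[Section 2.1]{HPPS}.

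\begin{proof}[Proof of Theorem~\ref{thm3}]
With indices modulo $3$, let
\[
p_0=(0,0),\ p_1=(4,0),\ p_2=(0,4),\qquad q_0=(1,1),\ q_1=(2,1),\ q_2=(1,2).
\]
The lattice rotation $(x,y)\mapsto(4-x-y,x)$ increases all indices by one. The triangle $D=p_0p_1p_2$ has a regular subdivision $\SSS_0$ into the triangle $q_0q_1q_2$ and three trapezoids $p_ip_{i+1}q_{i+1}q_i$. Let $T$ be its refinement by the diagonals $p_iq_{i+1}$, and $T'$ its refinement by the diagonals $p_{i+1}q_i$.

The rule $p_i\mapsto p_i$, $q_i\mapsto q_{i-1}$ is a simplicial isomorphism $T\to T'$. It defines a piecewise affine homeomorphism $\Phi$ of $D$ that is the identity on $\partial D$. On each triangle of $T$, $\Phi$ is a lattice automorphism. Indeed, on $p_0p_1q_1$ it is $(x,y)\mapsto(x-y,y)$. The triangles $p_0q_1q_0$ and $q_0q_1q_2$ and their images are unimodular. The remaining triangles are obtained by rotation.

Pulling the midpoints of the diagonals $p_iq_{i+1}$ in $\SSS_0$ gives a regular refinement $T_1$ of $T$. Pulling the midpoints of the other diagonals instead gives a regular refinement $T_1'$ of $T'$. Let $\phi$ and $\phi'$ be convex functions whose domains of linearity are the cells of $T_1$ and $T_1'$. Let $W$ be the common refinement of $T_1$ and $\Phi^{-1}(T_1')$.

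For small $\varepsilon>0$, the function $\phi+\varepsilon\,\phi'\circ\Phi$ is convex, and its domains of linearity are the cells of $W$. This is because $\phi$ dominates across the edges of $T_1$, while $\phi'\circ\Phi$ is convex on each triangle of $T$. In the same way, $\phi'+\varepsilon\,\phi\circ\Phi^{-1}$ shows that $\Phi(W)$ is regular.

Each of the six outer triangles of $T$ is cut by one median in $T_1$ and by another in $\Phi^{-1}(T_1')$. So the new vertices of $W$ are midpoints and centroids. After dilating everything by $6$, we have regular lattice subdivisions $W$ and $\Phi(W)$ of $6D$, and $\Phi$ permutes the lattice points. Pull all the lattice points of $W$ in some order, and their images in $\Phi(W)$ in the same order. This gives regular unimodular triangulations $V$ and $V'=\Phi(V)$.

They are different. The dilate of $p_0q_1$ is a union of edges of $V$, the dilate of $p_1q_0$ is a union of edges of $V'$, and these segments cross at $(48/5,24/5)$, which is not a lattice point.

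If $\Delta$ is larger than $6D$, extend both triangulations by placing the vertices of $\Delta$ one at a time, and then pulling the lattice points outside $6D$, in the same order for both. Placing also preserves regularity \cite[Section 4.3]{DRS}. The two extensions agree outside $6D$, and $\Phi$ extends by the identity.

Each of the two triangulations carries exactly one mesh. Its image under $\Upsilon$ is the dual graph with all edges of infinite length. The map $\Phi$ gives an isomorphism of the two dual graphs that preserves the labels of the legs. So the two meshes have the same image.
\end{proof}

\section{Questions and future directions}\label{sec:questions}

The transition maps in Proposition~\ref{prop:chartII} are real analytic functions of the monomials. The one in Lemma~\ref{lem:node} contains the flat term $\epsilon$, so our atlas is only of class $C^\infty$ along the nodal curves.

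\begin{question}
Do the charts {\rm(I)} and {\rm(II)} extend to a real analytic atlas on $\Hdelc$?
\end{question}

We have not tried to make the degree in Theorem~\ref{thm3} small. For every polygon on which $\Upsilon$ is injective, Theorem~\ref{thm2} holds in Olarte's original topology.

\begin{question}
For which lattice polygons is $\Upsilon\colon\Hdelc\to\Mtropc$ injective?
\end{question}

\end{document}
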